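# Tensor damping in linear magnetization dynamics: an error bound for all times and all system sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small oscillations of a magnet in a thermal bath are compared with a memoryless stochastic equation. One dimensionless number, the regression defect $d$, decides whether the two can agree. For any number of modes and any relaxation mechanism, an equation with a nonnegative damping tensor and white noise reproduces the normalized correlation matrix within $6d$ at all times. It follows the fluctuating magnetization with mean-square error at most $9d$, and no such equation has error below $d^2/9$. For direct coupling, $d$ is at most four times the first moment of the memory function. For slow-relaxing impurities, it is at most twice their Gilbert constant times the ellipticity, whatever the relaxation times and exchange stiffness. No rotating-wave approximation, spectral gap or exponential decay of memory is needed. The order of the correlation bound is optimal, and golden-rule damping does not attain it.

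## I. Introduction

Calculations of ferromagnetic resonance and magnetic noise usually replace the environment by a damping term and a white random field. The real environment has memory, and a real sample has many modes with nearly equal frequencies and very different lifetimes. It is therefore important to know when the replacement is legitimate and how large its error is.

Safonov and Bertram [1] treated direct coupling to a bath and indirect coupling through impurities. Neglecting memory and rapidly oscillating terms, they reduced both to a damped oscillator and obtained a damping tensor determined by the stiffness fields. No error estimate was given, and the form of the tensor was disputed [2,3]. Later microscopic theories retain a memory kernel (e.g., [4,5]).

Rigorous removal of memory has been studied mostly for open quantum systems. The weak-coupling limit [6] covers a finite number of relaxation times. The estimates of [7,8] bound a residual in the equation of motion, which can accumulate. Bounds valid at all times are known for a fixed finite system under a golden-rule condition [9], a spectral gap [10] or a mixing condition [11]. A bound uniform in both time and system size is listed as an open problem in [10]. For a single decaying level, the golden-rule condition can be relaxed [12]. For general linear equations, Brandner [13] constructed a local generator when the kernel decays exponentially and its decay rate exceeds the norm of the free generator. He left open algebraic decay and thermodynamic consistency.

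Here we remove all these restrictions for linear dynamics about thermal equilibrium. We give a necessary and sufficient condition for a local equation with nonnegative damping, with absolute constants, and verify it for both classes of mechanisms in [1]. The proof adapts the fixed-point approach of Treil and Volberg [14] to the Adamyan–Arov–Krein theorem [15]. The new ingredients are its application to the regression of fluctuations and the estimates that make it applicable.

Section II defines the regression defect. Sections III and IV bound it for direct and indirect relaxation. The macroscopic equation is derived in Sec. V, and Sec. VI gives estimates for permalloy.

## II. Formulation of the problem

### A. Small oscillations

Divide the sample into $N/2$ cells of volume $V$, and collect the transverse magnetization components in $m\in\mathbb R^N$. The free energy and the undamped motion are

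$$\mathcal E=\frac{V}{2M_s}\,m^T\mathsf Hm,\qquad \dot m=\gamma\mathsf J\mathsf Hm. \tag{1}$$

The positive definite matrix $\mathsf H$ contains all stiffness fields, including the static shift caused by the bath. The matrix $\mathsf J$ rotates each cell by $90^\circ$. For one particle, $\mathsf H=\mathrm{diag}(H_{x_0},H_{y_0})$. Put

$$x=(V/M_sk_BT)^{1/2}\,\mathsf H^{1/2}m,\qquad C(t)=\langle x(t)x(0)^T\rangle. \tag{2}$$

In equilibrium $C(0)=1$ and $\|C(t)\|\le1$. The matrix $C(t)$ also gives the mean relaxation after a weak static field is switched off.

We use Euclidean and operator norms. A hat denotes the Laplace transform, and $*$ denotes convolution on $[0,t]$. Stationarity refers to second moments.

A *correlation matrix* $Z(t)$ will mean the correlation of any zero-mean, stationary, mean-square continuous process with $Z(0)=1$. Its time reverse $\bar Z(t)=Z(t)^T$ is also a correlation matrix. So are averages of correlation matrices, and their products with scalar correlation functions.

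### B. Regression defect

Memoryless regression means that

$$\Delta(t,s)=C(t+s)-C(t)C(s),\qquad t,s\ge0, \tag{3}$$

vanishes [16]. We measure $\Delta$ on *pulse trains*, that is, functions $f:[0,\infty)\to\mathbb R^N$ with finite support. Define

$$\|f\|_Z^2=\sum_{s,s'}f(s')^TZ(s-s')f(s),\qquad \Delta[g,f]=\sum_{t,s}g(t)^T\Delta(t,s)f(s). \tag{4}$$

Thus $\|f\|_C^2$ is the variance of the past observable $\xi_f=\sum f(s)^Tx(-s)$. Likewise, $\|g\|_{\bar C}^2$ is the variance of the future observable $\sum g(t)^Tx(t)$. Their covariance, after the part explained by $x(0)$ is removed, is $\Delta[g,f]$.

The *regression defect* $d$ is the infimum of the numbers $\theta$ for which there are correlation matrices $Z,Z'$ with

$$|\Delta[g,f]|\le\theta\,\|g\|_{Z'}\|f\|_Z\quad\text{for all }g,f. \tag{5}$$

Single pulses give $\|\Delta(t,s)\|\le d$. The choice $Z=C$, $Z'=\bar C$ gives $d\le1$.

## III. Direct coupling to the bath

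### A. Bath of oscillators

Consider any bilinear coupling to oscillators with phase-space coordinates $b$, counter-rotating terms included. After scaling $b$ and completing the square, the total energy is $(V/2M_s)(m^T\mathsf Hm+|p|^2)$ with $p=Wm-b$. The bath obeys $\dot p=Bp+W\dot m$, with $B$ antisymmetric. Eliminating $p$ gives

$$\gamma^{-1}(\mathsf J+\alpha_0)\dot m+\mathsf Hm+\kappa*\dot m=h(t),\qquad \kappa(t)=W^Te^{Bt}W. \tag{6}$$

We have added a scalar $\alpha_0\ge0$, with its white noise, for any process treated as instantaneous. The force $h$ is uncorrelated with $m(0)$. Hence

$$G\dot C+C+k*\dot C=0,\qquad \hat C(z)=\big[z+(G+\hat k)^{-1}\big]^{-1}, \tag{7}$$

where $G=\gamma^{-1}\mathsf H^{-1/2}(\mathsf J+\alpha_0)\mathsf H^{-1/2}$ and $k=\mathsf H^{-1/2}\kappa\,\mathsf H^{-1/2}$.

### B. General interaction

Equation (7) is a special case of

$$\dot C=AC-K*C, \tag{8}$$

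with $\hat K-A=(G+\hat k)^{-1}$. Mori's projection [17] gives Eq. (8) exactly for any Hamiltonian interaction, linear or not, when $\dot x$ has finite variance. Suppose that

$$\epsilon=\int_0^\infty t\,\|K(t)\|\,dt<\infty. \tag{9}$$

As a function of $t$, $C(t+s)$ solves Eq. (8) with the extra source $-\int_0^sK(t+v)C(s-v)\,dv$. Variation of constants gives

$$\Delta(t,s)=-\int_0^t\!du\int_0^s\!dv\;C(t-u)K(u+v)C(s-v). \tag{10}$$

Let $x_f(v)=\sum_{s>v}C(s-v)f(s)$, and define $\bar x_g$ in the same way from $\bar C$ and $g$. Then

$$\Delta[g,f]=-\int_0^\infty\!dr\int_0^r\bar x_g(u)^TK(r)\,x_f(r-u)\,du. \tag{11}$$

Write $f_I$ for the part of $f$ in an interval $I$. The vector $x_f(v)$ is the covariance of $x(-v)$ with the observable belonging to $f_{(v,\infty)}$. The components of $x(-v)$ are orthonormal, so Bessel's inequality gives

$$|x_f(v)|\le\|f\|_C+\|f_{[0,v]}\|_C. \tag{12}$$

For the triangular correlation function $\Lambda_r(t)=\max(1-|t|/r,0)$ we have

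$$\int_0^r\|f_{[0,v]}\|_C^2\,dv\le\int_{-\infty}^\infty\|f_{(v-r,v]}\|_C^2\,dv=r\,\|f\|^2_{C\Lambda_r}. \tag{13}$$

The equality holds because two pulses at $s,s'$ share the sliding window for a time $r\Lambda_r(s-s')$. Therefore

$$\int_0^r|x_f(v)|^2dv\le4r\,\|f\|_{Z_r}^2,\qquad Z_r=\tfrac12C(1+\Lambda_r),$$

and similarly for $\bar x_g$ with $\bar Z_r$. Apply the Schwarz inequality to Eq. (11), first in $u$ and then in $r$. This gives (5) with $Z=\epsilon^{-1}\int r\|K(r)\|Z_r\,dr$ and $Z'=\bar Z$, and so

$$\boxed{d\le4\epsilon.} \tag{14}$$

For the bath (6), put $\bar\alpha=\gamma\int\|\kappa\|dt$ and $\bar\alpha\tau=\gamma\int t\|\kappa\|dt$. If $\bar\alpha<1$, expand $(\mathsf J+\alpha_0+\gamma\hat\kappa)^{-1}$ in powers of $\hat\kappa$. Since $\|(\mathsf J+\alpha_0)^{-1}\|\le1$, the $l$th term has first moment at most $l\bar\alpha^l\tau$. Thus

$$\epsilon\le\frac{\bar\alpha\,\gamma\|\mathsf H\|\,\tau}{(1-\bar\alpha)^2}. \tag{15}$$

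## IV. Relaxation through slow-relaxing impurities

Following [1], let the magnetization shift the splitting of impurity $j$ by $\phi_j^Tm$. Let its population relax to the instantaneous equilibrium value $n_T$ at the rate $\Gamma_j>0$. The lag $p_j=n_j-n_T$ then obeys, in the linear approximation,

$$\dot p_j=-\Gamma_jp_j+|n_T'|\,\phi_j^T\dot m+\text{noise}.$$

Eliminating the lags gives Eqs. (6) and (7) with

$$\kappa(t)=\sum_j\sigma_je^{-\Gamma_jt},\qquad \sigma_j=(\hbar M_s/V)\,|n_T'|\,\phi_j\phi_j^T. \tag{16}$$

From now on, impurities with the same rate are collected in one matrix $\sigma_j\ge0$. We allow infinitely many rates, with $\sum\|\sigma_j\|<\infty$. The kernel need not be integrable, so a bound other than (14) is required.

As a function of $t$, $\Delta(t,s)$ starts from zero and solves Eq. (7) with right-hand side $-\int_0^sk(t+v)\dot C(s-v)\,dv$. The Green function is $-\dot C$, because $[1+z(G+\hat k)]^{-1}=1-z\hat C$. With $k_j=\mathsf H^{-1/2}\sigma_j\mathsf H^{-1/2}$ we obtain

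$$\Delta(t,s)=\sum_jP_j(t)\,k_j\,P_j(s),\qquad P_j(s)=\int_0^se^{-\Gamma_jv}\dot C(s-v)\,dv. \tag{17}$$

Introduce the random vector $w_j=x(0)-\Gamma_j\int_0^\infty e^{-\Gamma_jv}x(-v)\,dv$. Integration by parts gives

$$P_j(s)=\langle w_jx(-s)^T\rangle-e^{-\Gamma_js}\langle w_jx(0)^T\rangle. \tag{18}$$

Its covariance is

$$\langle w_jw_j^T\rangle=1-\tfrac12\Gamma_j\big[\hat C(\Gamma_j)+\hat C(\Gamma_j)^T\big]=\mathsf H^{1/2}\chi_j\mathsf H^{1/2}. \tag{19}$$

Here $\chi_j$ is the symmetric part of the susceptibility $(Q_j+\Gamma_j\mathsf J/\gamma)^{-1}$, with $Q_j=\mathsf H+\Gamma_j[\alpha_0/\gamma+\hat\kappa(\Gamma_j)]$. Explicitly,

$$\chi_j=\big[Q_j+(\Gamma_j/\gamma)^2\,\mathsf J^TQ_j^{-1}\mathsf J\big]^{-1}. \tag{20}$$

Let $E_j(t)=e^{-\Gamma_j|t|}\cdot1$. Bessel's inequality for a process with this correlation gives $|\sum e^{-\Gamma_js}f(s)|\le\|f\|_{E_j}$. Equations (18) and (19) now yield

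$$\Big|k_j^{1/2}\sum_sP_j(s)f(s)\Big|\le\sqrt{c_j}\,\big(\|f\|_C+\|f\|_{E_j}\big)\le2\sqrt{c_j}\,\|f\|_{(C+E_j)/2},$$

where $c_j=\|\sigma_j^{1/2}\chi_j\sigma_j^{1/2}\|$. The same estimate holds for $P_j^T$ and $\bar C$, since time reversal leaves (19) unchanged. Substitute both into (17) and average the correlation matrices with weights proportional to $c_j$. The result is $d\le4\sum c_j$.

Two consequences follow from (20). First, $\chi_j\le\mathsf H^{-1}$, so $c_j\le\|k_j\|$.

Second, define the ellipticity $\varrho\ge1$ by requiring $\mathsf J^TX\mathsf J\le\varrho^2X$ for $X=\mathsf H$ and for each $X=\sigma_j$. The same inequality then holds for $Q_j$, so $\mathsf J^TQ_j^{-1}\mathsf J\ge\varrho^{-2}Q_j^{-1}$. Hence $\chi_j\le\gamma\varrho/2\Gamma_j$. Altogether,

$$\boxed{d\le\min(4\mu,\;2\varrho\,\alpha_{sr}),}\qquad \mu=\sum_j\|k_j\|,\qquad \alpha_{sr}=\gamma\sum_j\frac{\|\sigma_j\|}{\Gamma_j}. \tag{21}$$

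The relaxation strength $\mu$ does not involve the rates. For isotropic impurities, $\alpha_{sr}$ is their low-frequency Gilbert constant, and one particle with $H_{x_0}\ge H_{y_0}$ has $\varrho^2=H_{x_0}/H_{y_0}$. In a uniformly magnetized sample, isotropic exchange commutes with $\mathsf J$ and cannot increase $\varrho$. The second bound is then independent of the exchange stiffness, the cell size and the number of cells.

## V. Macroscopic equations of motion

### A. Existence of a local equation

A *local model* will mean a real $N\times N$ matrix $L$ with $L+L^T\le0$, together with a process $y$ that is jointly stationary with $x$ and has

$$\langle y(t)y(0)^T\rangle=e^{Lt},\qquad t\ge0.$$

The probability space may be enlarged to carry $y$. For $t>s$, the vector $y(t)-e^{L(t-s)}y(s)$ is uncorrelated with the history of $y$ up to time $s$. Hence $\dot y-Ly$ is white noise of intensity $-(L+L^T)$.

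**Theorem.** *Let $x$ be any process whose correlation matrix $C$ has regression defect $d$. There is a local model, Gaussian if $x$ is Gaussian, with*

$$\sup_{t\ge0}\|C(t)-e^{Lt}\|\le6d,\qquad \big\|\langle(x-y)(x-y)^T\rangle\big\|\le9d. \tag{22}$$

*Conversely, every local model satisfies*

$$\sup_{t\ge0}\|C(t)-e^{Lt}\|\ge\tfrac13\sup_{t,s}\|\Delta(t,s)\|,\qquad \big\|\langle(x-y)(x-y)^T\rangle\big\|\ge d^2/9. \tag{23}$$

*Proof.* The converse is proved in Appendix B. If $d=0$, take $y=x$. If $d\ge1/3$, take $L=0$ and an independent Gaussian $y$; both errors are then at most 2.

Otherwise fix $\theta$ with $d<\theta<1/3$, and choose $Z,Z'$ satisfying (5). Since $\theta>d$, we may mix a small amount of $\bar C$ into $Z'$. We can therefore assume $\|g\|_{\bar C}\le\mathrm{const}\,\|g\|_{Z'}$.

*Step 1: an indefinite form.* Identify $a\in\mathbb R^N$ with a pulse at time zero, and let $S_t$ delay a train by $t\ge0$. Define

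$$\Phi f=\sum_sC(s)f(s),\qquad \nu(f)=\sup_{\|g\|_{Z'}\le1}\Big|\sum_{t,s}g(t)^TC(t+s)f(s)\Big|.$$

The supremum is finite by our choice of $Z'$. By the Riesz representation, $\nu^2$ is a quadratic form. Taking $g$ at time zero gives $|\Phi f|\le\nu(f)$. The quadratic form

$$q(f)=\theta^2\|f\|_Z^2-\nu(f)^2 \tag{24}$$

has three properties.

1. It is negative definite on $\mathbb R^N$, since $q(a)\le(\theta^2-1)|a|^2$.
2. It is nonnegative on $\ker\Phi$, which has codimension $N$. There the double sum equals $\Delta[g,f]$, and (5) applies.
3. It satisfies $q(S_tf)\ge q(f)$. A delay of $f$ can be transferred to $g$, and delays preserve the seminorms (4).

Appendix A deduces that $\mathbb R^N$ has a complement $\mathcal N$ in the space of trains on which $q\ge0$, and which is invariant under every $S_t$ with dyadic $t$.

*Step 2: a semigroup.* Let $\pi$ project onto $\mathbb R^N$ along $\mathcal N$. On $\mathcal N$ we have $|\Phi f|\le\nu(f)\le\theta\|f\|_Z$. Applying this to $f-\pi f$ gives, for every train,

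$$|\Phi f-\pi f|\le\theta\big(\|f\|_Z+|\pi f|\big). \tag{25}$$

Also $|\Phi f|\le\|f\|_C$. With the Schwarz inequality we find

$$|\pi f|\le\frac{\|f\|_C+\theta\|f\|_Z}{1-\theta}\le\beta\,\|f\|_{\tilde Z},\qquad \tilde Z=\frac{C+\theta Z}{1+\theta},\quad \beta=\frac{1+\theta}{1-\theta}. \tag{26}$$

Thus $\pi S_tf$ is continuous in $t$, and $\mathcal N$ is invariant for all $t\ge0$. The matrices $U(t)a=\pi S_ta$ satisfy $\pi S_t=U(t)\pi$, so they form a continuous semigroup. Taking $f=S_ta$ in (25) and (26) gives $\|U(t)\|\le\beta$ and

$$\|C(t)-U(t)\|\le\theta(1+\beta)=\beta-1. \tag{27}$$

*Step 3: positivity of the damping.* We use a quotient norm, as in the theory of similarity to contractions [18]. Define a positive symmetric matrix $R$ by

$$|Ra|=\inf\{\|f\|_{\tilde Z}:\ \pi f=a\}.$$

By (26), $\beta^{-1}\le R\le1$. Delays preserve $\|\cdot\|_{\tilde Z}$, so $|RU(t)a|\le|Ra|$. Hence $RU(t)R^{-1}=e^{Lt}$ is a contraction, and $L+L^T\le0$.

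Next, $U(t)-e^{Lt}=R^{-1}[e^{Lt},R]$. Subtracting $(1+\beta^{-1})/2$ from $R$ bounds the commutator by $1-\beta^{-1}$. Together with (27), this gives

$$\|C(t)-e^{Lt}\|\le2(\beta-1)=\frac{4\theta}{1-\theta}. \tag{28}$$

The right-hand side is below $6d$ when $\theta$ is close enough to $d$.

*Step 4: the noise.* Take an independent Gaussian process $x'$ with correlation $Z$. Then $\tilde x=(x+\sqrt\theta\,x')/\sqrt{1+\theta}$ has correlation $\tilde Z$. Write $\tilde\xi_f=\sum f(s)^T\tilde x(-s)$, and let $\mathcal M$ be the mean-square closure of $\{\tilde\xi_f:f\in\mathcal N\}$.

Subtract from each component of $\tilde x(0)$ its orthogonal projection on $\mathcal M$. Call the remainder $v(0)$ and its time translate $v(t)$. By the definition of $R$,

$$\langle v(0)v(0)^T\rangle=R^2,\qquad \langle v(0)\tilde\xi_f\rangle=R^2\pi f.$$

Since $\mathcal N$ is invariant, $a^Tv(-t)-\tilde\xi_{S_ta}$ lies in $\mathcal M$. Therefore $\langle v(0)v(-t)^T\rangle=R^2U(t)$.

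The process $y=R^{-1}v$ thus has correlation $e^{Lt}$, and $\langle y\tilde x^T\rangle=R$. The covariance of $\tilde x-y$ is $2(1-R)\le4\theta/(1+\theta)$. That of $x-\tilde x$ is $2-2(1+\theta)^{-1/2}\le\theta$. In any unit direction, the rms error is therefore at most $\sqrt\theta\,[1+2(1+\theta)^{-1/2}]$. This is below $3\sqrt d$ for $\theta$ close enough to $d$. ∎

### B. The damping tensor

Split $\mathsf H^{-1/2}L\,\mathsf H^{-1/2}=\gamma(\mathsf J'-\alpha)$ into its antisymmetric and symmetric parts. Undoing the scaling (2) turns the equation for $y$ into

$$\dot m=\gamma(\mathsf J'-\alpha)\mathsf Hm+\zeta,\qquad \langle\zeta(t)\zeta(t')^T\rangle=\frac{2\gamma M_sk_BT}{V}\,\alpha\,\delta(t-t'), \tag{29}$$

with $\alpha\ge0$. This is a linearized Landau–Lifshitz equation with tensor damping. It has the exact equilibrium covariance and obeys the fluctuation-dissipation relation. The matrix $\mathsf J'$ contains the frequency shifts; for one particle it only renormalizes $\gamma$.

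Combining (22) with (14) and (21), the correlation error of Eq. (29) at all times is at most

$$24\epsilon\quad\text{(any coupling)},\qquad \min(24\mu,\;12\varrho\,\alpha_{sr})\quad\text{(impurities)}. \tag{30}$$

The tensor can be chosen to share any compact orthogonal symmetry group of the problem (Appendix A). In particular, it is a scalar for an axially symmetric particle.

When the memory is short, $L$ can be identified explicitly. Equation (22) gives $\|\hat C(z)-(z-L)^{-1}\|\le6d/z$ for $z>0$. Choose $z=\omega_m\equiv\|A\|+\int\|K\|dt$. Then $\hat C^{-1}=z-A+\hat K$ has norm at most $2\omega_m$, and $\|\hat K(z)-\hat K(0)\|\le\epsilon\,\omega_m$. Inverting, we find for small $\epsilon$

$$L=A-\hat K(0)+O(\epsilon\,\omega_m), \tag{31}$$

with an absolute constant. For the bath (6), the leading term is the Gilbert equation with the tensor $\alpha_0+\gamma\int\kappa\,dt$.

### C. Comparison with the golden-rule forms

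The tensor of Ref. [1] corresponds to $\alpha=(\eta/\gamma)\mathsf H^{-1}$ in (29), that is, to $L=-\eta+\omega\mathsf J$. This family is too narrow to attain (22).

To see this, take one particle with $\kappa=0$ and small $\alpha_0$, so that $d=0$. The generator of $C$ has a traceless symmetric part of norm $\gamma\alpha_0|H_{x_0}-H_{y_0}|/2$, to leading order. After a quarter period, the traceless symmetric part of $C$ has norm

$$\alpha_0\,\frac{|H_{x_0}-H_{y_0}|}{2\sqrt{H_{x_0}H_{y_0}}}+O(\alpha_0^2). \tag{32}$$

The matrix $e^{(-\eta+\omega\mathsf J)t}$ has no such part, so its error is at least (32) for every $\eta$ and $\omega$. This agrees with the objection in [2,3] that the stiffness fields do not by themselves fix the tensor.

Retaining the oscillating terms is not enough either. Appendix C gives baths with arbitrarily small $\epsilon$ for which the full second-order generator has error at least 1. It also shows that the linear dependence on $\epsilon$ and $\mu$ in (30) cannot be improved.

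## VI. Estimates for permalloy films

The room-temperature fit of Ref. [1] corresponds to $\alpha_0\approx3\times10^{-3}$ for the conduction electrons. Its impurity term corresponds to $\sigma\approx8$ Oe and $1/\Gamma\approx2.2$ ps, so $\bar\alpha=\alpha_{sr}\approx3\times10^{-4}$. As an illustration, take an in-plane geometry with $H_{x_0}=10^4$ Oe and $H_{y_0}=10^2$ Oe.

For the uniform mode, (15) gives $\epsilon\lesssim1.2\times10^{-4}$. Equation (29) is then accurate to $0.3\%$ of the equilibrium variance at all times. By comparison, (32) is about $1.4\%$ for the electron term alone.

For a film with the same local fields, any exchange stiffness and any number of cells, $\varrho=10$. Equation (30) then guarantees an error below $4\%$ for all modes at once. Near the linewidth maximum at 80 K, $\alpha_{sr}$ rises to about $10^{-2}$, and this bound is useful only for nearly circular precession.

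## VII. Discussion

Tensor damping with white noise can describe a family of magnets with vanishing mean-square error if and only if their regression defects tend to zero. The constants do not depend on the number of modes, their spacing or their lifetimes. Degenerate and undamped modes are included, and so are algebraic memory tails allowed by (14) or (21). The correlation bound in (22) uses only positive definiteness of $C$, so it also applies to the quantum Kubo relaxation function.

The result has limits. The generator comes from a fixed-point theorem, and we have a formula for it only to the accuracy (31). The constants 6 and 9 are not claimed to be optimal. The theorem concerns two-time correlations in equilibrium, and it does not imply the density-matrix estimates of [9–11] for general quantum systems. Large-angle motion is not covered.

## Appendix A: The invariant subspace

This is the argument of Ky Fan [19], used for Hankel operators in [14]. We need the following fixed-point theorem [20]. A set-valued map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point if its graph is closed and its values are nonempty and convex.

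Let $\mathcal F_0=\mathbb R^N$, and let $\mathcal F_+$ be its $q$-orthogonal complement. By property 1, the space of trains is $\mathcal F_+\oplus\mathcal F_0$, with projections $\Pi_+$ and $\Pi_0$. We have $q\ge0$ on $\mathcal F_+$. Otherwise $q$ would be negative definite on a subspace of dimension $N+1$, which would meet $\ker\Phi$ nontrivially, contrary to property 2.

Let $\mathcal B$ be the set of linear maps $X:\mathcal F_+\to\mathcal F_0$ with $-q(Xf)\le q(f)$. It is convex, and it is compact under pointwise convergence by Tychonoff's theorem. Each graph $\mathcal N_X=\{f+Xf\}$ is a complement of $\mathcal F_0$ on which $q\ge0$.

Conversely, any subspace on which $q\ge0$ is the graph of such a contraction, defined on part of $\mathcal F_+$. Pass to the Hilbert completion of $(\mathcal F_+,q)$ modulo null vectors. Extend the contraction by continuity, and then by zero on the orthogonal complement. This shows that the subspace lies in some $\mathcal N_X$.

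Fix $t>0$. By property 3, the set

$$\Psi(X)=\{X'\in\mathcal B:\ S_t\mathcal N_X\subset\mathcal N_{X'}\}$$

is nonempty. It is defined by the equations

$$X'\,\Pi_+S_t(f+Xf)=\Pi_0S_t(f+Xf),\qquad f\in\mathcal F_+.$$

These are affine in $X'$, so $\Psi(X)$ is convex. Expand $Xf$ in a basis of $\mathcal F_0$. Each equation is then polynomial in finitely many values of $X$ and $X'$, so the graph of $\Psi$ is closed. A fixed point gives $S_t\mathcal N_X\subset\mathcal N_X$.

The fixed-point sets for $t=2^{-l}$ are nonempty, compact and decreasing in $l$. Any common point gives the required $\mathcal N$.

Finally, suppose that a compact group of orthogonal matrices commutes with $C$. Averaging $Z$ and $Z'$ over the group preserves (5) and makes $q$ invariant. Restrict $\mathcal B$ to maps that commute with the group; averaging shows that $\Psi(X)$ still contains one. Then $\pi$, $R$ and $L$ commute with the group.

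## Appendix B: The lower bounds

With $D(t)=C(t)-e^{Lt}$ we have

$$\Delta(t,s)=D(t+s)-D(t)C(s)-e^{Lt}D(s).$$

This proves the first inequality in (23).

For the second, let $\delta>0$ be the mean-square error; the case $\delta=0$ is immediate. Write $x=y+\sqrt\delta\,e$, so that $\langle ee^T\rangle\le1$. Denote by $f_x,f_y,f_e$ the past observables formed from $f$ and these three processes. Denote the future observables by $g_x,g_y,g_e$.

Let $\Pi_x$ and $\Pi_y$ be the mean-square projections on the components of $x(0)$ and $y(0)$. Every unit vector in either range is within $\sqrt\delta$ of the other range, so $\|\Pi_x-\Pi_y\|\le\sqrt\delta$.

Now $\Delta[g,f]=\langle g_x(1-\Pi_x)f_x\rangle$, while $\langle g_y(1-\Pi_y)f_y\rangle=0$. Hence

$$\Delta[g,f]=\sqrt\delta\,\langle g_e(1-\Pi_x)f_x\rangle+\sqrt\delta\,\langle g_y(1-\Pi_x)f_e\rangle+\langle g_y(\Pi_y-\Pi_x)f_y\rangle.$$

The Schwarz inequality gives

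$$|\Delta[g,f]|\le\sqrt\delta\,\langle g_e^2+2g_y^2\rangle^{1/2}\,\langle f_x^2+f_e^2+f_y^2\rangle^{1/2}.$$

Add the constant matrix $1-\langle ee^T\rangle$ to the correlation of $e$ to normalize it. Each average above is then at most three times a squared seminorm (4). Thus $d\le3\sqrt\delta$.

## Appendix C: Examples

Take an axially symmetric particle with $\alpha_0=0$. Identify $\mathsf J$ with $i$, so that $A=i\omega_0$. In examples 1 and 3, time is measured in units of the bath correlation time. Their kernels have $\mathrm{Re}\,\hat K\ge0$ for $\mathrm{Re}\,z>0$, and so define admissible correlation functions.

**1. Resonant bath.** Let $K(t)=\lambda e^{(i\omega_0-1)t}$, for which $\epsilon=\lambda$. By (10), $|\Delta(t,t)|/\epsilon\to(1-e^{-t})^2$ as $\lambda\to0$. By (23), every local model has correlation error at least $[1/3-o(1)]\epsilon$.

**2. Frozen impurities.** For one isotropic species with $\Gamma\to0$, Eq. (7) gives

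$$C(t)=\frac{\mu+e^{i(1+\mu)\omega_0t}}{1+\mu}.$$

At half a period, $\Delta(t,t)=4\mu/(1+\mu)^2$. The constant in $d\le4\mu$ is therefore sharp. Every local model has correlation error at least $4\mu/[3(1+\mu)^2]$.

**3. Failure of the second-order generator.** Let $K(t)=e^{i\omega_0t}K_0(t)$, with

$$\hat K_0(z)=\frac{\lambda}{z+i+z/(1+z)},\qquad\lambda>0.$$

Its poles are $(-2-i\pm\sqrt3)/2$, so $\epsilon$ is finite and proportional to $\lambda$. The second-order generator is

$$A-\int_0^\infty K(t)e^{-At}dt=i(\omega_0+\lambda),$$

which has no damping.

However, $z+\hat K_0(z)$ has no zero with $\mathrm{Re}\,z\ge0$. Its real part is positive there except at $z=0$, where the function equals $-i\lambda$. Since $\hat C$ is rational, $C(t)\to0$. The second-order generator thus has error at least 1 for every $\lambda>0$, while Eq. (29) has error $O(\lambda)$.
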